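\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\er}{\mathbf{e}_{r}}
\newcommand{\et}{\mathbf{e}_{\theta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nrm}[2]{\Vert #1\,;\,#2\Vert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On a short existence proof for the\\ planar exterior Navier Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hillairet and Wittwer showed that the stationary Navier Stokes system outside
the unit disk has a solution vanishing at infinity whenever the boundary
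velocity has zero flux and is close to a rotation with speed larger than
$\sqrt{48}$. We derive this theorem from the Lax--Milgram theorem and the
implicit function theorem, with the same threshold and with closeness required
only in $H^{1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B\subset\R^{2}$ be the open unit disk. This paper is about the stationary
Navier Stokes system
\begin{equation}
\left\{
\begin{array}{r}
\Delta\bu-\nabla p=\bu\cdot\nabla\bu\,,\\
\operatorname{div}\bu=0\,,
\end{array}
\right.\quad\text{in }\R^{2}\setminus\overline{B}\,, \label{NS}
\end{equation}
for a fluid which is driven from the boundary and is at rest far away:
\begin{equation}
\bu_{|_{\partial B}}=\bu^{\ast}\,,\qquad
\lim_{|\mathbf{x}|\to\infty}\bu(\mathbf{x})=0\,. \label{BC}
\end{equation}
The data are assumed to carry no net flux:
\begin{equation}
\int_{\partial B}\bu^{\ast}\cdot\mathbf{n}\dd\sigma=0\,. \label{flux}
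\end{equation}

The main obstacle in this problem is the condition at infinity. Leray's method
\cite{Leray} produces solutions with finite Dirichlet integral, which in two
dimensions does not determine the limit of $\bu$, and a perturbation of
$\bu=0$ runs into the Stokes paradox. The obstacle has been overcome for small
data with a non-zero limit velocity \cite{FS}, and for symmetric data
\cite{PR}; see \cite{Galdi} for an account. For a fluid at rest at infinity,
and without symmetry, the results closest to ours are the following:

\begin{itemize}
\item Hillairet and Wittwer \cite{HW} discovered that the Stokes paradox
disappears if one linearizes at the vortex
$\mu\,\mathbf{x}^{\perp}/|\mathbf{x}|^{2}$ with $|\mu|>\sqrt{48}$. They
represent each Fourier mode of the vorticity and of the stream function by a
Green's function, prove weighted estimates uniformly in the mode, and recover
the boundary vorticity from $\bu^{\ast}$. They then show that the construction
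is continuous in $\mu$, and select $\mu$ by the intermediate value theorem.

\item Flows with non-zero flux were obtained by Higaki \cite{Higaki}, by Guo
and Hillairet \cite{GH}, and by Li and Pan \cite{LP}. The last two papers also
cover the case of \cite{HW}. Li and Pan avoid the selection of $\mu$ by
including a multiple of the vortex among the unknowns. In all three papers the
linear theory again rests on mode by mode estimates of Green's functions.
\end{itemize}

Our purpose is to prove the theorem of \cite{HW} without solving the linearized
equations explicitly. We write $(r,\theta)$ for polar coordinates, $(\er,\et)$
for the associated frame, and $\bu^{\ast}=u_{r}^{\ast}\er+u_{\theta}^{\ast}\et$.

\begin{theorem}
\label{thm_main} Let $\mu_{0}>\sqrt{48}$. There are constants
$\varepsilon,C>0$ with the following property. If
$\bu^{\ast}\in C^{\infty}(\partial B)^{2}$ satisfies \eqref{flux} and
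\[
d:=\nrm{\bu^{\ast}-\mu_{0}\et}{H^{1/2}(\partial B)}<\varepsilon\,,
\]
then \eqref{NS}, \eqref{BC} has a solution
$(\bu,p)\in C^{\infty}(\R^{2}\setminus B)^{2}\times
C^{\infty}(\R^{2}\setminus\overline{B})$, and, for some $\mu$ with
$|\mu-\mu_{0}|\leq Cd$,
\begin{equation}
\lim_{r\to\infty}\ r\,\sup_{\theta}
\left\vert \bu(r,\theta)-\frac{\mu\,\et}{r}\right\vert =0\,. \label{bound}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{HW} the Fourier coefficients of $u_{r}^{\ast}$ and
$u_{\theta}^{\ast}-\mu_{0}$ are bounded by a small multiple of
$(1+|n|)^{-\kappa-3}$, with $\kappa>1$. This makes $d$ small, so that
Theorem \ref{thm_main} contains \cite[Theorem 2]{HW}. As observed there, a
reflection gives the case $\mu_{0}<-\sqrt{48}$.
\end{remark}

The argument runs as follows. In the variable $t=\ln r$, the angular average of
the flow is given by an explicit quadratic expression in the oscillating part.
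This leaves one scalar equation, whose linear part $\mathcal{L}$ has constant
coefficients. We test $\mathcal{L}\phi$ against
$\phi-\frac{\sqrt{3}}{2}\mathcal{H}\phi$, where $\mathcal{H}$ is the Hilbert
transform in $\theta$. Completing a square, see \eqref{square}, shows that the
resulting form is coercive for $\mu_{0}>\sqrt{48}$. This is the whole linear
theory, and it is the new point of the paper. The nonlinear term is then
controlled by H\"{o}lder's inequality, in unweighted Sobolev spaces.

The idea of perturbing the vortex belongs to \cite{HW}, and we follow \cite{LP}
in treating $\mu-\mu_{0}$ as part of the perturbation. Composing the test
function with an isomorphism is a general device, known as $T$-coercivity
\cite{BCC}. Energy estimates for flows outside a rapidly rotating disk have
been used, for related problems, in \cite{GHM,PZ}. The only fact about the
Navier Stokes system that we quote is the classical smoothness of weak
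solutions in a bounded domain.

\section{Formulation on a half-cylinder}
\label{sec_form}

\paragraph{Notation.}
We set $t=\ln r$, $\T=\R/2\pi\mathbb{Z}$ and $\Sigma=(0,\infty)\times\T$.
Function spaces on $\Sigma$ are real and refer to the measure
$\mathrm{d}t\dd\theta$. For a function or a distribution $f$ we write
\[
\av{f}=\frac{1}{2\pi}\int_{\T}f\dd\theta\,,\qquad Pf=f-\av{f}\,,\qquad
Df=\partial_{t}^{2}f+\partial_{\theta}^{2}f\,.
\]
Finally, $(x_{1},x_{2})^{\perp}=(-x_{2},x_{1})$, and constants $C$ depend on
$\mu_{0}$ only.

\medskip

Let $\nu=\av{u_{\theta}^{\ast}}-\mu_{0}$. We look for a velocity of the form
\begin{equation}
\bu=\frac{a\,\er+(\mu_{0}+b)\,\et}{r}\,,\qquad
a=-\partial_{\theta}\gamma\,,\qquad
b=\partial_{t}\gamma+\nu+g(t)-g(0)\,, \label{ansatz}
\end{equation}
where $\gamma\in H^{2}(\Sigma)$, $\av{\gamma}=0$ and $g\in H^{1}(0,\infty)$.
Such a field is of class $H^{1}$ on every annulus $\{1<r<R\}$, and
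$\operatorname{div}\bu=r^{-2}(\partial_{t}a+\partial_{\theta}b)=0$. Its trace
on $\partial B$ is $\bu^{\ast}$ provided that
\begin{equation}
\partial_{\theta}\gamma(0,\cdot)=-u_{r}^{\ast}\,,\qquad
\partial_{t}\gamma(0,\cdot)=Pu_{\theta}^{\ast}\,. \label{BCgamma}
\end{equation}
Its vorticity is $\omega=r^{-2}w$, where
\begin{equation}
w=\partial_{t}b-\partial_{\theta}a=D\gamma+g'\,. \label{w}
\end{equation}

We now write the momentum equation, in the sense of distributions. From
$\Delta\bu=(\nabla\omega)^{\perp}$ and
$\bu\cdot\nabla\bu=\omega\bu^{\perp}+\frac12\nabla|\bu|^{2}$ we get
\[
\Delta\bu-\bu\cdot\nabla\bu+\tfrac12\nabla|\bu|^{2}
=(\nabla\omega-\omega\bu)^{\perp}=r^{-3}\left(J_{1}\et-J_{2}\er\right),
\]
with
\[
J_{1}=(\partial_{t}-2)w-aw\,,\qquad J_{2}=(\partial_{\theta}-\mu_{0})w-bw\,.
\]
Hence \eqref{NS} holds with $p=h-\frac12|\bu|^{2}$ if $h$ is a distribution on
$\Sigma$ such that $\partial_{\theta}h=e^{-2t}J_{1}$ and
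$\partial_{t}h=-e^{-2t}J_{2}$. Such an $h$ exists as soon as
\begin{equation}
\av{J_{1}}=0\,,\qquad
P\left[(\partial_{t}-2)J_{1}+\partial_{\theta}J_{2}\right]=0\,. \label{exact}
\end{equation}
Indeed, the first condition yields a periodic $h$ with
$\partial_{\theta}h=e^{-2t}J_{1}$. It also shows that the bracket in
\eqref{exact} has zero average, so that the bracket vanishes. This means that
$\partial_{t}h+e^{-2t}J_{2}$ depends on $t$ only, and we subtract a primitive
of it from $h$.

The first condition in \eqref{exact} can be solved for $g$. Averaging the
identity
\[
\partial_{\theta}\gamma\,D\gamma
=\partial_{t}(\partial_{t}\gamma\,\partial_{\theta}\gamma)
+\tfrac12\partial_{\theta}\left((\partial_{\theta}\gamma)^{2}
-(\partial_{t}\gamma)^{2}\right)
\]
and using \eqref{w}, we find
$\av{J_{1}}=(g'-2g+q)'$, where
$q=\av{\partial_{t}\gamma\,\partial_{\theta}\gamma}$. This vanishes if we
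choose, as we do from now on,
\begin{equation}
g(t)=\int_{0}^{\infty}e^{-2s}\,q(t+s)\dd s\,,\qquad\text{so that}\qquad
g'=2g-q\,. \label{g}
\end{equation}
Now $a$, $b$ and $w$ are functions of $(\gamma,\nu)$. Since $Pw=D\gamma$, the
second condition in \eqref{exact} reads
\begin{equation}
\mathcal{L}\gamma=\mathcal{N}(\gamma,\nu)\,, \label{eq}
\end{equation}
where
\[
\mathcal{L}=\left((\partial_{t}-2)^{2}+\partial_{\theta}^{2}
-\mu_{0}\partial_{\theta}\right)D\,,\qquad
\mathcal{N}(\gamma,\nu)=P\left[(\partial_{t}-2)(aw)
+\partial_{\theta}(bw)\right].
\]

\section{Functional setting and main result}

Equation \eqref{eq} is of order four, and we solve it in the corresponding
energy space.

\begin{definition}
We denote by $X$, $X_{0}$ and $Y$ the closed subspaces of $H^{2}(\Sigma)$,
$H_{0}^{2}(\Sigma)$ and $H^{-2}(\Sigma)$, respectively, defined by the
condition $\av{f}=0$.
\end{definition}

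Since $P$ is a symmetric projection, $Y$ is the dual of $X_{0}$. The operator
$\mathcal{L}$ is continuous from $X$ to $Y$. We need two lemmas, which are
proved in Section \ref{sec_lemmas}. By a polynomial map we mean a finite sum of
continuous multilinear maps evaluated on the diagonal.

\begin{lemma}
\label{lem_L} If $\mu_{0}>\sqrt{48}$, then $\mathcal{L}\colon X_{0}\to Y$ is an
isomorphism.
\end{lemma}

\begin{lemma}
\label{lem_N} The map $\gamma\mapsto g$ is quadratic and continuous from $X$ to
$H^{1}(0,\infty)$. The products $aw$ and $bw$ belong to
$L^{2}(\Sigma)+L^{4/3}(\Sigma)$, and $\mathcal{N}\colon X\times\R\to Y$ is a
polynomial map without constant or linear terms.
\end{lemma}

In Section \ref{sec_tech} we deduce from them:

\begin{theorem}
\label{thm_tech} Let $\mu_{0}>\sqrt{48}$. For all sufficiently small
$(\gamma^{\ast},\nu)\in X\times\R$, equation \eqref{eq} has a solution
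$\gamma\in\gamma^{\ast}+X_{0}$ with
$\nrm{\gamma}{X}\leq C(\nrm{\gamma^{\ast}}{X}+|\nu|)$. This solution satisfies
\begin{equation}
\lim_{t\to\infty}\ \sup_{\theta}\left(|g|+|\partial_{t}\gamma|
+|\partial_{\theta}\gamma|\right)=0\,. \label{decay}
\end{equation}
\end{theorem}

Let us first check that this gives Theorem \ref{thm_main}. We use the following
standard fact \cite[Section IX.5]{Galdi}: if $A\subset\R^{2}$ is a smooth
bounded domain and $(\bu,p)\in H^{1}(A)^{2}\times\mathcal{D}'(A)$ solves the
equations \eqref{NS} in $A$, then $\bu$ and $p$ are smooth in $A$; if moreover
the trace of $\bu$ on $\partial A$ is smooth, then
$\bu\in C^{\infty}(\overline{A})^{2}$.

\medskip

\begin{proof}[Proof of Theorem \ref{thm_main}]
By \eqref{flux}, the function $-u_{r}^{\ast}$ has a periodic primitive $f$ with
$\av{f}=0$, and
\[
\nrm{f}{H^{3/2}(\T)}+\nrm{Pu_{\theta}^{\ast}}{H^{1/2}(\T)}+|\nu|\leq Cd\,.
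\]
The trace theorem provides $\gamma^{\ast}\in H^{2}(\Sigma)$, of norm at most
$Cd$, with $\gamma^{\ast}=f$ and $\partial_{t}\gamma^{\ast}=Pu_{\theta}^{\ast}$
at $t=0$. Replacing $\gamma^{\ast}$ by $P\gamma^{\ast}$, we may assume that
$\gamma^{\ast}\in X$. For small $d$, Theorem \ref{thm_tech} gives a solution of
\eqref{eq}, \eqref{BCgamma} with $\nrm{\gamma}{X}\leq Cd$. By Section
\ref{sec_form}, the field \eqref{ansatz} has trace $\bu^{\ast}$ and solves
\eqref{NS} for some distribution $p$. The fact quoted above, applied on the
annuli $\{1<r<R\}$, shows first that $\bu$ and $p$ are smooth for $r>1$, and
then that $\bu$ is smooth up to $\partial B$.

Set $\mu=\mu_{0}+\nu-g(0)$. By Lemma \ref{lem_N} we have $|g(0)|\leq Cd^{2}$,
so that $|\mu-\mu_{0}|\leq Cd$. Finally,
\[
r\bu-\mu\et=-\partial_{\theta}\gamma\,\er+(\partial_{t}\gamma+g)\,\et\,,
\]
and \eqref{decay} gives \eqref{bound}, hence also the condition at infinity in
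\eqref{BC}.
\end{proof}

\section{Proof of Theorem \ref{thm_tech}}
\label{sec_tech}

Consider the map
\[
\Phi\colon X_{0}\times X\times\R\to Y\,,\qquad
\Phi(\phi,\gamma^{\ast},\nu)=\mathcal{L}(\gamma^{\ast}+\phi)
-\mathcal{N}(\gamma^{\ast}+\phi,\nu)\,.
\]
By Lemma \ref{lem_N} it is smooth and vanishes at the origin, where its
differential with respect to $\phi$ is $\mathcal{L}\colon X_{0}\to Y$. By Lemma
\ref{lem_L} and the implicit function theorem, the equation $\Phi=0$ has, for
small $(\gamma^{\ast},\nu)$, a solution $\phi$ which is a $C^{1}$ function of
$(\gamma^{\ast},\nu)$ and vanishes at $(0,0)$. Then $\gamma=\gamma^{\ast}+\phi$
solves \eqref{eq} and obeys the stated bound.

It remains to prove \eqref{decay}. We have $g(t)\to0$ because
$g\in H^{1}(0,\infty)$. Let $\chi(t)$ be smooth, equal to $0$ for $t\leq1$ and
to $1$ for $t\geq2$. We regard $\chi\gamma$ as a function on $\R\times\T$, and
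use Sobolev spaces on this cylinder. The operators $(1-D)^{2}$ and
$\mathcal{L}$ have the same principal part, so that
\[
(1-D)^{2}(\chi\gamma)-\chi\,\mathcal{N}(\gamma,\nu)
=(1-D)^{2}(\chi\gamma)-\chi\,\mathcal{L}\gamma
\]
involves at most three derivatives of $\gamma$ and belongs to $H^{-1}$. The
Sobolev embedding $H^{1/2}\subset L^{4}$ gives
$L^{2}+L^{4/3}\subset H^{-1/2}$, whence
$\chi\,\mathcal{N}(\gamma,\nu)\in H^{-3/2}$ by Lemma \ref{lem_N}. Therefore
$\chi\gamma\in H^{5/2}$. Its first derivatives lie in $H^{3/2}$, so they have
integrable Fourier transforms and tend to zero at infinity. This proves
Theorem \ref{thm_tech}.

\section{Proof of the two lemmas}
\label{sec_lemmas}

We begin with the nonlinear term, for which the size of $\mu_{0}$ plays no
role.

\subsection{Proof of Lemma \ref{lem_N}}

Since $H^{1}(\Sigma)\subset L^{4}(\Sigma)$, the map
$\gamma\mapsto q=\av{\partial_{t}\gamma\,\partial_{\theta}\gamma}$ is quadratic
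and continuous from $X$ to $L^{2}(0,\infty)$. By \eqref{g} and Minkowski's
inequality, $\nrm{g}{L^{2}}\leq\frac12\nrm{q}{L^{2}}$ and
$\nrm{g'}{L^{2}}\leq2\nrm{q}{L^{2}}$. This proves the first assertion.

As $H^{1}(0,\infty)\subset L^{\infty}(0,\infty)$, formulas \eqref{ansatz} and
\eqref{w} now show that
\[
a,\,b\in L^{\infty}(\Sigma)+L^{4}(\Sigma)\,,\qquad w\in L^{2}(\Sigma)
\]
are polynomial maps of $(\gamma,\nu)$ without constant term. By H\"{o}lder's
inequality, $aw$ and $bw$ are polynomial maps with values in
$L^{2}(\Sigma)+L^{4/3}(\Sigma)$, without constant or linear terms. This space
embeds in $H^{-1}(\Sigma)$, because $H_{0}^{1}\subset L^{2}\cap L^{4}$. Since
$P(\partial_{t}-2)$ and $P\partial_{\theta}$ are continuous from
$H^{-1}(\Sigma)$ to $Y$, the lemma follows.

\subsection{Proof of Lemma \ref{lem_L}}

Let $T$ be the operator which multiplies the $n$-th Fourier coefficient in
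$\theta$ by
\[
\tau_{n}=1+i\,\frac{\sqrt{3}}{2}\sgn n\,.
\]
It acts on $\theta$ only, $\tau_{-n}=\overline{\tau_{n}}$, and
$1\leq|\tau_{n}|\leq2$. Hence $T$ is an isomorphism of $X_{0}$. We claim that
the continuous bilinear form $(\phi,\psi)\mapsto(\mathcal{L}\phi,T\psi)$, where
the parentheses on the right denote duality, is coercive on $X_{0}$.

By density it suffices to consider $\phi\in C_{c}^{\infty}(\Sigma)$ with
$\av{\phi}=0$. We extend $\phi$ by zero to $\R\times\T$ and denote by
$\hat{\phi}(\xi,n)$ its unitary Fourier transform, under which $\partial_{t}$
and $\partial_{\theta}$ become $i\xi$ and $in$. The symbol of $\mathcal{L}$ is
$(\xi^{2}+n^{2})\,\ell(\xi,n)$, with
\[
\ell(\xi,n)=\xi^{2}+n^{2}-4+i\,(4\xi+\mu_{0}n)\,.
\]
Taking real parts in Plancherel's formula, we obtain
\[
(\mathcal{L}\phi,T\phi)=\sum_{n\neq0}\int_{\R}
(\xi^{2}+n^{2})\,Q(\xi,n)\,|\hat{\phi}(\xi,n)|^{2}\dd\xi\,,\qquad
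Q=\operatorname{Re}\left(\ell\,\overline{\tau_{n}}\right).
\]
For $n\neq0$ we complete the square, using $\frac{\sqrt3}{2}\sqrt{48}=6$:
\begin{align}
Q(\xi,n)&=\xi^{2}+n^{2}-4+2\sqrt{3}\,\xi\sgn n
+\frac{\sqrt{3}}{2}\,\mu_{0}|n|\nonumber\\
&=\left(\xi+\sqrt{3}\sgn n\right)^{2}+(n^{2}-1)
+\frac{\sqrt{3}}{2}\left(\mu_{0}|n|-\sqrt{48}\right). \label{square}
\end{align}
The first two terms in \eqref{square} are non-negative, and the third is at
least $\delta:=\frac{\sqrt{3}}{2}(\mu_{0}-\sqrt{48})>0$. Consequently,
\[
\xi^{2}+n^{2}\leq2\left(\xi+\sqrt{3}\sgn n\right)^{2}+6+n^{2}
\leq2Q+7\leq\left(2+\frac{7}{\delta}\right)Q\,,
\]
and, since $\xi^{2}+n^{2}\geq1$,
\[
\nrm{\phi}{X}^{2}\leq C\sum_{n\neq0}\int_{\R}(\xi^{2}+n^{2})^{2}\,
|\hat{\phi}(\xi,n)|^{2}\dd\xi\leq C\,(\mathcal{L}\phi,T\phi)\,.
\]
This proves the claim. Given $F\in Y$, the Lax--Milgram theorem now provides a
unique $\phi\in X_{0}$ such that $(\mathcal{L}\phi,T\psi)=(F,T\psi)$ for all
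$\psi\in X_{0}$, and $\nrm{\phi}{X}\leq C\nrm{F}{Y}$. Since $T$ is onto, this
identity is equivalent to $\mathcal{L}\phi=F$. Lemma \ref{lem_L} is proved, and
with it Theorem \ref{thm_main}.

\begin{remark}
The construction in \cite{HW} also gives an algebraic rate in \eqref{bound},
and so does ours. For small $\alpha>0$, the operator
$e^{\alpha t}\mathcal{L}e^{-\alpha t}\colon X_{0}\to Y$ is close to
$\mathcal{L}$ in norm, hence an isomorphism. If $\gamma\in e^{-\alpha t}X$, the
proof of Lemma \ref{lem_N} applies with the weight $e^{\alpha t}$ on $q$, $g$,
$w$, $aw$ and $bw$. We can therefore cut off $\gamma^{\ast}$ for $t\geq1$,
solve $\Phi=0$ in the spaces $e^{-\alpha t}X_{0}$, $e^{-\alpha t}X$,
$e^{-\alpha t}Y$, and apply the decay argument of Section \ref{sec_tech} to
$e^{\alpha t}g$ and $e^{\alpha t}\gamma$. After reducing $\varepsilon$, this
gives \eqref{bound} with the factor $r^{1+\alpha}$ in place of $r$.
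\end{remark}

\begin{thebibliography}{99}

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel and P. Ciarlet Jr.
$T$-coercivity for scalar interface problems between dielectrics and
metamaterials. \emph{ESAIM Math. Model. Numer. Anal.} 46 (2012), 1363--1387.

\bibitem{FS} R. Finn and D. R. Smith. On the stationary solutions of the
Navier-Stokes equations in two dimensions. \emph{Arch. Rational Mech. Anal.}
25 (1967), 26--39.

\bibitem{Galdi} G. P. Galdi. \emph{An Introduction to the Mathematical Theory
of the Navier-Stokes Equations. Steady-State Problems.} Second edition,
Springer, New York, 2011.

\bibitem{GHM} I. Gallagher, M. Higaki and Y. Maekawa. On stationary
two-dimensional flows around a fast rotating disk. \emph{Math. Nachr.} 292
(2019), 273--308.

\bibitem{GH} Z. Guo and M. Hillairet. Extension of Hamel paradox for the 2D
exterior Navier-Stokes problem. arXiv:2412.17399.

\bibitem{Higaki} M. Higaki. Existence of planar non-symmetric stationary flows
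with large flux in an exterior disk. \emph{J. Differential Equations} 360
(2023), 182--200.

\bibitem{HW} M. Hillairet and P. Wittwer. On the existence of solutions to the
planar exterior Navier Stokes system. \emph{J. Differential Equations} 255
(2013), 2996--3019. arXiv:1207.3779.

\bibitem{Leray} J. Leray. \'{E}tude de diverses \'{e}quations int\'{e}grales
non lin\'{e}aires et de quelques probl\`{e}mes que pose l'hydrodynamique.
\emph{J. Math. Pures Appl.} 12 (1933), 1--82.

\bibitem{LP} Z. Li and X. Pan. Existence of the planar stationary flow in the
presence of interior sources and sinks in an exterior domain.
arXiv:2412.18474.

\bibitem{PZ} X. Pan and J. Zhao. Vanishing viscosity limit of the 2D stationary
Navier-Stokes equations outside a rotating disc and its application.
arXiv:2511.12953.

\bibitem{PR} K. Pileckas and R. Russo. On the existence of vanishing at
infinity symmetric solutions to the plane stationary exterior Navier-Stokes
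problem. \emph{Math. Ann.} 352 (2012), 643--658.

\end{thebibliography}

\end{document}
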